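\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{tikz,hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clU}{\mathcal{U}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\mua}{\mu^{(a)}}
\newcommand{\mus}{\mu^{(s)}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Resonance index via finite rank compressions]{Resonance index and singular $\mu$-invariant via finite rank compressions}
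\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azamov and Daniels showed that the singular $\mu$-invariant is the negative of the total resonance index, under the limiting absorption principle and without trace class conditions. We give a short proof of this theorem. In finite rank it expresses the jump of the principal argument across the negative half-axis. The general case follows by compressing to a finite-dimensional subspace chosen so that the real resonance points do not move.
\end{abstract}

\maketitle

\section{Introduction}
Fix a real number $\lambda$, a self-adjoint operator $H_0$ on a separable complex Hilbert space~$\clH$, and a symmetric form~$V$. Our hypotheses are those of~\cite{AD20}:
\begin{enumerate}
\item[(1)] $V=F^*JF$ as a form on $\dom|H_0|^{1/2}$. Here $F$ is a closed operator from $\clH$ to a second separable Hilbert space~$\clK$, with $\dom F\supset\dom|H_0|^{1/2}$, and $J=J^*$ is bounded on~$\clK$.
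\item[(2)] For $z$ outside the spectrum of $H_0$, the operator $F(H_0-z)^{-1}F^*$ extends to a compact operator $T_z(H_0)$ on~$\clK$.
\item[(3)] Either $F$ is bounded or $H_0$ is semi-bounded.
\item[(4)] As $y\to0^+$, the operator $T_{\lambda+iy}(H_0)$ has a norm limit $T_{\lambda+i0}(H_0)$.
\end{enumerate}
For real $r$ let $H_r=H_0+rV$, an operator sum or a form sum according to the case in~(3). Write $T(y)=T_{\lambda+iy}(H_0)$ and $B(y)=\Im T(y)$. The scattering matrix of the pair $H_0,H_r$, continued to the point $\lambda+iy$, is
\begin{equation}\label{F: S}
  S(y,r)=1-2ir\sqrt{B(y)}\,J\,(1+rT(y)J)^{-1}\sqrt{B(y)}.
\end{equation}
A real number $r$ is a \emph{resonance point} if $1+rT(0)J$ is not invertible. Apart from the resonance points at $y=0$, formula~\eqref{F: S} defines a unitary operator for all real~$r$, and at these points the singularities of $S(0,\cdot)$ are removable.

Suppose that $T_{\lambda+i0}(H_1)$ exists as well. Then $1$ is not a resonance point, and two paths of unitary operators lead from the identity to $S(0,1)$:
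\[
  S(y,1),\quad y\colon\infty\to0, \qquad\text{and}\qquad S(0,r),\quad r\colon0\to1.
\]
Their anticlockwise spectral flows through $e^{i\theta}$, $0<\theta<2\pi$, are respectively Pushnitski's \emph{$\mu$-invariant}~\cite{Pus01} and Azamov's \emph{absolutely continuous $\mu$-invariant}~$\mua$~\cite{Aza11}. The difference $\mu-\mua$ is independent of~$\theta$. It is the \emph{singular $\mu$-invariant} $\mus(\lambda;H_1,H_0)$.

A resonance point $r_\lambda$ corresponds to the eigenvalue $-1/r_\lambda$ of $T(0)J$. For small $y>0$ this eigenvalue splits into non-real eigenvalues of $T(y)J$. The \emph{resonance index} $\ind_{res}(\lambda;H_{r_\lambda},V)$ of~\cite{Aza16} is the number of them in the upper half-plane $\mbC_+$ minus the number in the lower half-plane~$\mbC_-$. Here and below eigenvalues are counted with algebraic multiplicity. The definition is often stated for $T_{\lambda+iy}(H_s)J=(1+sT(y)J)^{-1}T(y)J$ with any non-resonant $s\in\mbR$. This gives the same number, because $\sigma\mapsto\sigma/(1+s\sigma)$ preserves both half-planes.

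For relatively trace class perturbations and almost every $\lambda$, both $-\mus$ and the sum of the resonance indices over $[0,1]$ equal the singular spectral shift function \cite{Aza11,Aza16,AD19}. Azamov and Daniels~\cite{AD20} proved that the two integers agree even when no spectral shift function is available.

\begin{thm}[\cite{AD20}]\label{T: main}
Assume $(1)$--$(4)$, and assume that the norm limit $T_{\lambda+i0}(H_1)$ exists. Then
\[
  -\mus(\lambda;H_1,H_0)=\sum_{r_\lambda\in[0,1]}\ind_{res}(\lambda;H_{r_\lambda},V).
\]
\end{thm}

The proof in~\cite{AD20} deforms paths into the complex $r$-plane, where $S$ is no longer unitary. It therefore relies on the homotopy invariance of eigenvalue winding for non-unitary operators, for which it refers to~\cite{ADT}. It also matches the root vectors of $S$ with those of an auxiliary operator function, separates poles from zeros by varying the energy, and applies the argument principle to individual eigenvalues.

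The proof below needs none of these steps. Spectral flow is taken only along unitary loops, and the two properties of it that we need are read off from its definition. Complex $r$ is used only for Riesz projections and for one application of the maximum principle.

Several ingredients are borrowed. Following the argument of a perturbation determinant from $y=\infty$ to $y=0$ is Kre\u\i n's idea, and formula~\eqref{F: det} is the finite rank form of the Birman--Kre\u\i n formula; see~\cite[Chapter~8]{Yaf92}. An operator version of~\eqref{F: det} is used in~\cite{AD20}. The separation of real from non-real eigenvalues in Proposition~\ref{P: finite rank} parallels a formula for the spectral shift function recalled in the introduction of~\cite{AD21}. The removability of the real singularities comes from~\cite{Aza11}, and finite rank approximation is a standard device. The step that appears to be new is the choice of approximation in Proposition~\ref{P: compression}.

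\section{Sketch of proof}
Suppose first that $\clK$ is finite-dimensional. Then $\mus$ is the winding number of $\det S$ along the loop formed by the two paths, and
\[
  \arg\det S(y,r)=-2\sum_j\arg(1+r\sigma_j(y)),
\]
where the $\sigma_j(y)$ are the eigenvalues of $T(y)J$. An eigenvalue whose limit $\sigma_j(0)$ lies off the ray $(-\infty,-1]$ contributes equally to the two paths. An eigenvalue which lands on the ray from $\mbC_\pm$ contributes $\mp2\pi$ to the first path. It contributes nothing to the second, since a real eigenvalue cancels from $\det S$. This is the theorem.

In infinite dimensions we replace $T(y)$ by $PT(y)P$, where $P$ is a large orthogonal projection of finite rank. An arbitrary approximation would not do, because it can push a resonance point off the real axis. For example, if $\clK=\mbC$, $J=1$ and $T(0)=-2$, then $S(0,r)\equiv1$. For $T(0)=-2+i\eta$ with small $\eta>0$, however, $S(0,r)$ runs around the circle as $r$ passes~$1/2$.

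To prevent this we require $\ran P$ to contain $E+JE$, where $E$ is the sum of the root spaces of $T(0)J$ for its eigenvalues on the ray. The resonance points in $[0,1]$ then stay in place. The compressed scattering matrix has no poles near $[0,1]$, and the maximum principle shows that it is uniformly close to the original one.

\section{Proof of Theorem~\ref{T: main}}
The operator $J$ is fixed throughout. Call a norm continuous family $T(y)$, $y\in[0,\infty]$, of compact operators on $\clK$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $T(\infty)=0$ and $1+T(0)J$ is invertible;
\item[(b)] $B(y):=\Im T(y)\geq0$, and for $y>0$ the equality $\scal{g,B(y)g}=0$ implies $T(y)g=0$.
\end{enumerate}
For such a family define $S(y,r)$ by~\eqref{F: S}, for all $r\in\mbC$ at which the inverse exists.

The first two lemmas contain the known facts that make the statement of the theorem meaningful (compare~\cite{AD20}). We include their proofs for completeness.

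\begin{lemma}\label{L: admissible}
Under the hypotheses of Theorem~\ref{T: main}, the family $T(y)=T_{\lambda+iy}(H_0)$, with $T(\infty):=0$, is admissible.
\end{lemma}

\begin{proof}
The operator $G=F(1+|H_0|)^{-1/2}$ is bounded by the closed graph theorem, and
\[
  T_z(H_0)=G\varphi_z(H_0)G^*,\qquad \varphi_z(x)=\frac{1+|x|}{x-z}.
\]
With~(4), this gives continuity on $[0,\infty)$. It also gives~(b): for $z\in\mbC_+$ we have $\Im\varphi_z>0$ everywhere, so $\scal{g,B(y)g}=0$ forces $G^*g=0$.

Next, $T(y)\to0$ as $y\to\infty$. For bounded $F$ we have $\|T(y)\|\leq\|F\|^2/y$. For semi-bounded $H_0$, a real $m$ to one side of the spectrum satisfies $GG^*\leq cT_m(H_0)$ for some real~$c$, so $G$ is compact. The claim follows since $\varphi_{\lambda+iy}(H_0)\to0$ strongly.

Finally, the second resolvent identity gives $(1-T_z(H_1)J)(1+T_z(H_0)J)=1$. Letting $z\to\lambda+i0$ shows that $1+T(0)J$ is injective, hence invertible.
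\end{proof}

\begin{lemma}\label{L: unitary}
Let $T$ be admissible and let $r$ be real. If $y>0$, then $1+rT(y)J$ is invertible. Whenever this operator is invertible, $S(y,r)$ is unitary. The meromorphic function $S(0,\cdot)$ has no real poles.
\end{lemma}

\begin{proof}
Let $y>0$ and $f+rT(y)Jf=0$. Pairing with $g=Jf$ and taking imaginary parts gives $r\scal{g,B(y)g}=0$. By~(b), $f=-rT(y)g=0$.

Omitting $y$, put $X=rJ(1+rTJ)^{-1}$. Then $X-X^*=X^*(T^*-T)X=-2iX^*BX$, so $S=1-2i\sqrt B X\sqrt B$ satisfies $S^*S=1$. As $S-1$ is compact, $S$ is unitary. Lastly, $S(0,\cdot)$ is meromorphic by the analytic Fredholm theorem, and it has norm one at all real points outside a discrete set. So it has no pole on~$\mbR$.
\end{proof}

Let $\clU$ be the group of unitary operators $U$ on $\clK$ with $U-1$ compact, in the norm topology. An admissible family $T$ thus determines a loop $\gamma_T$ in~$\clU$: first $S(y,1)$ with $y\colon\infty\to0$, then $S(0,r)$ with $r\colon1\to0$. It also determines the numbers $N_\pm(T)$ of eigenvalues of $T(y)J$ which tend to points of $(-\infty,-1)$ from $\mbC_\pm$ as $y\to0^+$. Since $0$ and $1$ are not resonance points, Theorem~\ref{T: main} is the equality
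\begin{equation}\label{F: goal}
  \sfl(\gamma_T)=N_-(T)-N_+(T)
\end{equation}
for the family of Lemma~\ref{L: admissible}, where $\sfl$ denotes spectral flow. We prove~\eqref{F: goal} for every admissible family.

We recall how spectral flow is counted \cite[Section~3]{Pus01}. For $U\in\clU$ and $0<\theta\leq\theta'<2\pi$, let $N(\theta,\theta';U)=-N(\theta',\theta;U)$ be the number of eigenvalues $e^{i\omega}$ of $U$ with $\theta\leq\omega<\theta'$. Given a path $U(t)$ in~$\clU$, choose a partition $t_0<\dots<t_m$ of its interval and angles $\theta_k\in(0,2\pi)$ such that $e^{i\theta_k}$ is outside the spectrum of $U(t)$ for $t\in[t_{k-1},t_k]$. The spectral flow through $e^{i\theta}$ is
\[
  \sum_{k=1}^m\big[N(\theta,\theta_k;U(t_k))-N(\theta,\theta_k;U(t_{k-1}))\big].
\]
For a loop, put $\theta_{m+1}=\theta_1$ and collect the terms belonging to each $t_k$. The angle $\theta$ drops out:
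\begin{equation}\label{F: sf}
  \sfl(U)=\sum_{k=1}^mN(\theta_{k+1},\theta_k;U(t_k)).
\end{equation}

\begin{lemma}\label{L: sf}
Let $U$ be a loop in $\clU$.
\begin{enumerate}
\item[(i)] All loops in $\clU$ sufficiently close to $U$, uniformly in $t$, have the same spectral flow as~$U$.
\item[(ii)] If every $U(t)$ is the identity on the orthogonal complement of a fixed finite-dimensional subspace, then $2\pi\sfl(U)$ is the increment of $\arg\det U(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The same $t_k$ and $\theta_k$ serve for nearby loops. Each term of~\eqref{F: sf} counts the eigenvalues on an arc whose ends are outside the spectrum, so it is unchanged.

(ii) On $[t_{k-1},t_k]$, a continuous argument of $\det U(t)$ is the sum $a_k(t)$ of the arguments of the eigenvalues, taken in $(\theta_k-2\pi,\theta_k)$. With $a_{m+1}(t_m):=a_1(t_0)$, the total increment is $\sum_k[a_k(t_k)-a_{k+1}(t_k)]$. Its $k$th term is $2\pi N(\theta_{k+1},\theta_k;U(t_k))$.
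\end{proof}

\begin{prop}\label{P: finite rank}
Equality~\eqref{F: goal} holds if $T$ is admissible and $T(y)=PT(y)P$ for a fixed orthogonal projection $P$ of finite rank.
\end{prop}

\begin{proof}
Let $\sigma_1(y),\dots,\sigma_d(y)$ be the eigenvalues of $T(y)J$ on $\ran P$. They include all its non-zero eigenvalues and, as an unordered tuple, depend continuously on~$y$. We label them so that $\sigma_j(y)\to\sigma_j(0)$ as $y\to0^+$. Let $r$ be real and $1+rTJ$ invertible, where we again omit~$y$. Using $\det(1+XY)=\det(1+YX)$ and $2iB=T-T^*$, we get
\begin{equation}\label{F: det}
  \det S=\det\big(1-2irBJ(1+rTJ)^{-1}\big)
  =\frac{\det(1+rT^*J)}{\det(1+rTJ)}
  =\prod_{j=1}^d\frac{1+r\bar\sigma_j}{1+r\sigma_j}.
\end{equation}
Let $\Arg$ be the principal argument on $\mbC\setminus(-\infty,0]$, and put
\[
  \alpha(y)=-2\sum_{j=1}^d\Arg(1+\sigma_j(y)),\qquad
  \beta(r)=-2\sum_{j\colon\sigma_j(0)\notin(-\infty,-1]}\Arg(1+r\sigma_j(0)).
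\]
For $y>0$ no $\sigma_j(y)$ is real and non-zero, by Lemma~\ref{L: unitary}. So $\alpha$ is a continuous argument of $\det S(y,1)$ on $(0,\infty]$, with $\alpha(\infty)=0$. Likewise $\beta$ is a continuous argument of $\det S(0,r)$ on $[0,1]$, with $\beta(0)=0$, because the omitted $\sigma_j(0)$ are real and cancel from~\eqref{F: det}.

Let $y\to0^+$. If $\sigma_j(0)\notin(-\infty,-1]$, the $j$th term of $\alpha(y)$ tends to the $j$th term of $\beta(1)$. Otherwise $\sigma_j(0)<-1$ by~(a), and $\Arg(1+\sigma_j(y))$ approaches $\pm\pi$ according as $\sigma_j(y)\in\mbC_\pm$. Hence
\[
  \alpha(0^+)-\beta(1)=-2\pi\big(N_+(T)-N_-(T)\big).
\]
By Lemma~\ref{L: sf}(ii), the left side is $2\pi\sfl(\gamma_T)$.
\end{proof}

We shall use the stability of eigenvalues in the following form; see~\cite[IV, \S3]{Kat80}. Let $A$ be compact and let $D\subset\mbC$ be an open rectangle such that $1+rA$ is invertible for $r\in\partial D$. Write $\nu(A,D)$ for the number of eigenvalues of $A$ of the form $-1/r$ with $r\in D$. This is the rank of the Riesz projection $\frac1{2\pi i}\oint_{\partial D}(1+rA)^{-1}A\,dr$, so it does not change under small compact perturbations of~$A$.

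\begin{prop}\label{P: compression}
For every admissible family $T$ there is an orthogonal projection $P$ of finite rank such that $PTP$ is admissible, $N_\pm(PTP)=N_\pm(T)$ and $\sfl(\gamma_{PTP})=\sfl(\gamma_T)$.
\end{prop}

\begin{proof}
Let $D=\{0<\Re r<1,\ |\Im r|<\delta\}$ and $D_\pm=D\cap\mbC_\pm$. By~(a) and the compactness of $T(0)J$, we can choose $\delta>0$, and then $\eps>0$, so that
\begin{align}
  &1+rT(0)J \ \text{ is invertible for non-real } r\in\overline D, \label{F: real}\\
  &1+rT(y)J \ \text{ is invertible for } (y,r)\in Q, \label{F: Q}
\end{align}
where $Q=([0,\eps]\times\partial D)\cup([0,\infty]\times\{1\})$. For any admissible family these two conditions imply
\begin{equation}\label{F: N}
  N_\pm(T)=\nu(T(\eps)J,D_\pm).
\end{equation}
Indeed, $\nu(T(y)J,D_\pm)$ is constant for $0<y\leq\eps$ by~\eqref{F: Q} and Lemma~\ref{L: unitary}. For small $y$ it equals $N_\pm(T)$, by~\eqref{F: real} and because $r\mapsto-1/r$ preserves $\mbC_\pm$.

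Let $E$ be the sum of the root spaces of $T(0)J$ for the eigenvalues in $(-\infty,-1)$. By~\eqref{F: real}, $\dim E=\nu(T(0)J,D)<\infty$. Choose orthogonal projections $P_n$ of finite rank, tending strongly to~$1$, with
\[
  \ran P_n\supset E+JE.
\]
Put $T_n=P_nTP_n$, and let $S_n$ be the corresponding function~\eqref{F: S}. Since $E$ is invariant under $T(0)J$,
\begin{equation}\label{F: E}
  T_n(0)Jf=P_nT(0)Jf=T(0)Jf,\qquad f\in E.
\end{equation}

The operators $T(y)$ form a norm compact set of compact operators. So $T_n\to T$, and hence $\sqrt{\Im T_n}\to\sqrt{\Im T}$, in norm and uniformly in~$y$. As $Q$ is compact, $T_n$ satisfies~\eqref{F: Q} for large~$n$, and $S_n\to S$ uniformly on~$Q$. Property~(b) passes to compressions, so these $T_n$ are admissible. By the stability of $\nu$, for large $n$ we also have
\[
  \nu(T_n(0)J,D)=\dim E,\qquad \nu(T_n(\eps)J,D_\pm)=\nu(T(\eps)J,D_\pm).
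\]
By~\eqref{F: E}, the operator $T_n(0)J$ already has $\dim E$ eigenvalues in $(-\infty,-1)$. The first equality therefore leaves no room for non-real ones, that is, $T_n$ satisfies~\eqref{F: real}. The second equality and~\eqref{F: N} now give $N_\pm(T_n)=N_\pm(T)$.

By~\eqref{F: real} and Lemma~\ref{L: unitary}, neither $S_n(0,\cdot)$ nor $S(0,\cdot)$ has a pole in~$\overline D$. The maximum principle yields
\[
  \max_{r\in[0,1]}\|S_n(0,r)-S(0,r)\|\leq\max_{r\in\partial D}\|S_n(0,r)-S(0,r)\|\longrightarrow0.
\]
Together with the convergence on $[0,\infty]\times\{1\}$, this shows that $\gamma_{T_n}\to\gamma_T$ uniformly. By Lemma~\ref{L: sf}(i), we may take $P=P_n$ for any large~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
The family $T(y)=T_{\lambda+iy}(H_0)$ is admissible by Lemma~\ref{L: admissible}. Take $P$ from Proposition~\ref{P: compression} and apply Proposition~\ref{P: finite rank} to $PTP$. This gives
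\[
  -\mus(\lambda;H_1,H_0)=-\sfl(\gamma_{PTP})=N_+(T)-N_-(T)=\sum_{r_\lambda\in[0,1]}\ind_{res}(\lambda;H_{r_\lambda},V).\qedhere
\]
\end{proof}

\end{document}
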